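\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}

\title{Einstein-Podolsky-Rosen paradox in an arbitrary measurement by an arbitrary device}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The Einstein-Podolsky-Rosen (EPR) paradox, understood as steering, is studied for an $n$-level particle that interacts unitarily with a device of any size in any mixed state. It is shown that, if the particle is maximally entangled with a spectator, one fixed steering inequality is always violated by at least the information which the device gains. This bound is sharp. The only interactions that give no paradox are classical random rotations of the particle. For a finite device and any Hamiltonian that transfers information, the spectator is unnecessary for almost every initial wave function, except at isolated times. For a nondemolition measurement two readouts of the device suffice. It is also proved that every finite-dimensional entangled state is steerable if its rank does not exceed the local rank of the steering party.

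PACS number(s): 03.65.Ud, 03.65.Ta
\end{abstract}

The testable form of the EPR paradox is steering \cite{WJD} (for a review see \cite{Review}). Kladko \cite{Kladko} observed that the paradox arises inside a measurement when the interaction with a device is separated from the reading of that device. His device is ideal: it starts in a pure state and ends in one-to-one correspondence with the eigenstates of the particle. Here we remove both assumptions. The difficulty is that the final state is then mixed, and a mixed state may be correlated, or even entangled, without being steerable.

For a pure device, steering in a measurement was established by Patekar and Hofmann \cite{PH}, and with a spectator by Piani \cite{Piani}. Durt \cite{Durt} showed that every interaction entangles some pure product state. For a mixed device there are results on entanglement \cite{Vedral}, which are complete for nondemolition couplings with a pure particle \cite{RC}, and studies of steering in particular models \cite{BLS}. The strongest general result we know is that of Zhang and Chen \cite{ZC1}. By their theorem, an entangled state of rank $r$ with local ranks $m$ (device) and $n$ (particle) is steerable if
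\begin{equation}\label{window}
r\le 1+\lfloor (m-1)/(n-1)\rfloor .
\end{equation}
A finite thermal device gives $r\ge m$, so (\ref{window}) can reach it only for $n=2$. That theorem also gives no bound on the size of the effect.

Consider a particle $P$ with $n$ levels, $2\le n<\infty$, and two devices $A$ and $B$. The Hilbert space of $A$ is separable and includes everything with which the particle interacts. Initially $A$ is uncorrelated with the other systems and has an arbitrary density matrix $\sigma$. As in \cite{Kladko}, the gedanken experiment has two steps.

1. The particle and $A$ undergo a unitary transformation $U$, and the particle moves away. If its initial state was $\omega$, the device is left in the state
\[
{\cal N}(\omega)=\tr_P[U(\omega\otimes\sigma)U^\dagger].
\]
We call the interaction \emph{informative} if ${\cal N}(\omega)$ depends on $\omega$. Any measurement must have this property.

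2. Device $B$ performs on $A$ a \emph{readout} of the observer's choice, that is, a projective measurement $\{E_z\}$ with finitely many outcomes.

Let $S$ be the distant system and $\rho$ the state of $SA$ after step 1. The outcome $z$ leaves $S$ in the unnormalized state $\xi_z=\tr_A[(1\otimes E_z)\rho]$. There is no paradox if step 2 can be regarded as revealing information about a state that $S$ already had. Precisely, this means that for every readout
\begin{equation}\label{lhs}
\xi_z=\E\,[\,p(z|\lambda)\,\tau_\lambda\,].
\end{equation}
Here $\E$ is the average over a random variable $\lambda$, and the $\tau_\lambda$ are density matrices of $S$. Only the probabilities $p(z|\lambda)$ may depend on the readout. If no such model exists, we say that \emph{the EPR paradox occurs} \cite{WJD}. A separable state always has a model (\ref{lhs}).

We now examine the state $\rho$. In items 1 and 2 the distant system contains, besides the particle, a spectator $Q$ that takes no part in the interaction, for example another degree of freedom of the same particle. In items 3 and 4 there is no spectator.

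\medskip
1. Let $\dim S=N$ and $\rho_A=\tr_S\rho$, and let angular brackets denote averages in $\rho$. For a Hermitian operator $X$ on $S$ and a bounded Hermitian operator $Z$ on $A$ put
\[
\rho_X=\tr_S[(X\otimes1)\rho],\qquad
g(X,Z)=2\tr(\rho_XZ)-\tr(\rho_AZ^2),
\]
and $G(X)=\sup_Z g(X,Z)$. Since $g=\langle X^2\rangle-\langle(X-Z)^2\rangle$, the number $G(X)$ is the largest reduction of the mean square error in $X$ obtainable by reading $A$. The function $g$ is norm continuous in $Z$, so it suffices to take $Z$ with finite spectrum, which is a readout.

Suppose that (\ref{lhs}) holds. Let $x=\tr(X\tau_\lambda)$, and let $z$ be the outcome of reading $Z$. Then
\begin{equation}\label{basic}
g(X,Z)=\E x^2-\E(z-x)^2,\qquad\mbox{hence}\qquad G(X)\le\E x^2 .
\end{equation}
This is the usual inference-variance argument \cite{Reid,Ji}. The task is to find good readouts for an arbitrary device.

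Write $\rho=V\sigma V^\dagger$, where $V=\sum_\alpha|\alpha\rangle\otimes V_\alpha$ is an isometry into the space of $SA$. Thus $\sum_\alpha V_\alpha^\dagger V_\alpha=1$. Define
\begin{equation}\label{Y}
Y_X=\tr_S[(X\otimes 1)VV^\dagger]=\sum_{\alpha\beta}X_{\beta\alpha}V_\alpha V_\beta^\dagger,
\qquad \Gamma=\sum_\alpha V_\alpha V_\alpha^\dagger .
\end{equation}
Let $X_\mu$ be a basis of Hermitian operators on $S$ with $\tr X_\mu X_\nu=N\delta_{\mu\nu}$, and write $Y_\mu=Y_{X_\mu}$. The completeness relation
$\sum_\mu (X_\mu)_{\beta\alpha}(X_\mu)_{\beta'\alpha'}=N\delta_{\beta\alpha'}\delta_{\alpha\beta'}$ gives
\begin{align}
\sum_\mu Y_\mu^2&=N\sum_{\alpha\beta}V_\alpha V_\beta^\dagger V_\beta V_\alpha^\dagger=N\Gamma,\label{sumY}\\
\sum_\mu\tr(\rho_{X_\mu}Y_\mu)&=N\sum_{\alpha\beta}\tr(V_\alpha\sigma V_\beta^\dagger V_\beta V_\alpha^\dagger)=N.\nonumber
\end{align}
We obtain the sum rule
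\begin{equation}\label{rule}
\sum_\mu g(X_\mu,Y_\mu)=N\,(2-\tr\rho_A\Gamma).
\end{equation}

Now let $S=QP$ start in the state $\Phi=n^{-1/2}\sum_j|j\rangle|j\rangle$. Then $N=n^2$ and $Vs=(1_Q\otimes U)(\Phi\otimes s)$ for every vector $s$ of the device. Unitarity gives $\tr_QVV^\dagger=UU^\dagger/n=1/n$. Therefore
\begin{equation}\label{unital}
\Gamma=1,\qquad Y_{1\otimes O}=0\quad\mbox{for traceless }O .
\end{equation}
Choose Hermitian $n\times n$ matrices $O_0=1,O_1,\dots,O_{n^2-1}$ with $\tr O_kO_l=n\delta_{kl}$. Put $X_{kl}=O_k\otimes O_l$, with the first factor acting on $Q$, and $Y_{kl}=Y_{X_{kl}}$. By (\ref{unital}), the term $k=l=0$ of (\ref{rule}) equals 1, and the terms with $k=0$, $l\ge1$ vanish. What remains is
\begin{equation}\label{rule2}
\sum_{k,l\ge1}g(X_{kl},Y_{kl})+\sum_{k\ge1}g(X_{k0},Y_{k0})=n^2-1 .
\end{equation}

Introduce the two quantities
\[
I=\sum_{k\ge1}G(X_{k0}),\qquad J=\sum_{k,l\ge1}G(X_{kl})+2\sum_{k\ge1}G(X_{k0}).
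\]
Since $g\le G$, equation (\ref{rule2}) gives $J\ge n^2-1+I$.

The quantity $I$ measures the information gained by the device. Indeed $\rho_{X_{k0}}={\cal N}(O_k^T)/n$ and $\rho_A={\cal N}(1/n)$. So $G(X_{k0})$ is the fraction of the variance of the observable $O_k^T$ that the device can account for, when the particle arrives in a uniformly random eigenstate of $O_k^T$. Hence $0\le I\le n^2-1$. Taking $Z=\epsilon\rho_X$ shows that $G(X)>0$ exactly when $\rho_X\ne0$. Thus $I>0$ exactly when the interaction is informative. In an eigenbasis of $\rho_A$, with eigenvalues $r_a$, termwise maximization \cite{Personick} gives
\[
G(X)=\sum_{r_a+r_b>0}\frac{2|(\rho_X)_{ab}|^2}{r_a+r_b}.
\]
This is a quadratic form in $X$, so $I$ and $J$ do not depend on the choice of the $O_k$.

Let us bound $J$ under the hypothesis (\ref{lhs}). For a pure state $\tau$ of $QP$, the numbers $x_{kl}=\tr(X_{kl}\tau)$ obey $\sum_{k,l\ge0}x_{kl}^2=n^2$. The two reduced states of $\tau$ have equal purity, so $\sum_{k\ge1}x_{k0}^2=\sum_{l\ge1}x_{0l}^2$. Consequently
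\[
\sum_{k,l\ge1}x_{kl}^2+2\sum_{k\ge1}x_{k0}^2=n^2-1 .
\]
By convexity the left side is at most $n^2-1$ for mixed $\tau$. Then (\ref{basic}) gives $J\le n^2-1$.

To see that the quantum bound is sharp, take an $n$-level device with $\sigma=1/n$ and $U=\cos\theta+i\sin\theta\,{\rm SWAP}$. Here $g(X,Z)=\tr(2Y_XZ-Z^2)/n$ is maximal at $Z=Y_X$, so (\ref{rule2}) gives $J=n^2-1+I$. For traceless $O$ we have ${\cal N}(O)=O\sin^2\theta$. Hence $I=(n^2-1)\sin^4\theta$, which takes all possible values. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Every model (\ref{lhs}) satisfies $J\le n^2-1$. For every device, every $\sigma$ and every $U$, quantum mechanics gives
\begin{equation}\label{main}
J\ge n^2-1+I .
\end{equation}
Equality is possible for each value of $I$ in $[0,n^2-1]$. In particular, the EPR paradox occurs in every informative interaction, and $n^2(n^2-1)$ readouts suffice to show it.}
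\medskip

The effect tolerates an amount of noise that does not depend on the size or temperature of the device, once $I$ is given. If the state of $S$ is replaced by white noise with probability $1-v$, every term of $J$ is multiplied by $v^2$. The paradox therefore survives for $v^2>(n^2-1)/(n^2-1+I)$.

\medskip
2. We next find all the interactions that give no paradox. We use only that $V$ is an isometry with $\Gamma\le1$. Suppose that (\ref{lhs}) holds, and put $x_\mu=\tr(X_\mu\tau_\lambda)$. By (\ref{rule}) and (\ref{basic}),
\[
N\le\sum_\mu g(X_\mu,Y_\mu)\le\sum_\mu G(X_\mu)\le\E\sum_\mu x_\mu^2=N\,\E\tr\tau_\lambda^2\le N .
\]
All these are therefore equalities. Thus $\Gamma=1$ on the support of $\rho_A$, and $\sum_\mu x_\mu^2=N$ almost surely. Every nonzero Hermitian $X$ is proportional to a member of some basis $X_\mu$, so also
\begin{equation}\label{equal}
g(X,Y_X)=G(X)=\E x^2\qquad\mbox{for all }X.
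\end{equation}

The first equality in (\ref{equal}) makes $Y_X$ a stationary point of $g(X,\cdot)$, which means $2\rho_X=\rho_AY_X+Y_X\rho_A$. By linearity in $X$,
\[
2V_\alpha\sigma V_\beta^\dagger=\rho_AV_\alpha V_\beta^\dagger+V_\alpha V_\beta^\dagger\rho_A .
\]
Multiply on the right by $V_\beta$ and sum over $\beta$. This gives $2V_\alpha\sigma=\rho_AV_\alpha+V_\alpha\sigma'$, where $\sigma'=\sum_\beta V_\beta^\dagger\rho_AV_\beta$. Multiplying on the left by $V_\alpha^\dagger$ and summing gives $\sigma'=\sigma$. Hence
\begin{equation}\label{inter}
V_\alpha\sigma=\rho_AV_\alpha .
\end{equation}
It follows that all $V_\alpha V_\beta^\dagger$, and so all $Y_X$, commute with $\rho_A$. We restrict them to the support of $\rho_A$, where (\ref{sumY}) reads $\sum_\mu Y_\mu^2=N$.

Now approximate $Y_X$ in norm by operators with finite spectrum. By (\ref{basic}) and (\ref{equal}), their outcomes converge to $x$ in mean square. They are uniformly bounded, so $\langle Y_X^4\rangle=\E x^4$. Put $X=\sum_\mu\gamma_\mu X_\mu$ and average this equality over independent standard Gaussian numbers $\gamma_\mu$:
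\[
\sum_{\mu\nu}\langle Y_\mu^2Y_\nu^2+Y_\mu Y_\nu^2Y_\mu+Y_\mu Y_\nu Y_\mu Y_\nu\rangle
=3\,\E\Big(\sum_\mu x_\mu^2\Big)^2=3N^2 .
\]
The first two terms on the left contribute $N^2$ each, and hence so does the third. Therefore
\[
\sum_{\mu\nu}\big\langle[Y_\mu,Y_\nu]^\dagger[Y_\mu,Y_\nu]\big\rangle=2N^2-2N^2=0,
\]
and the $Y_\mu$ commute on the support of $\rho_A$.

The eigenspaces of $\rho_A$ with positive eigenvalues are finite-dimensional. So its support has an orthonormal basis $a_k$ with
\[
\rho_Aa_k=r_ka_k,\qquad V_\alpha V_\beta^\dagger a_k=(\pi_k)_{\alpha\beta}\,a_k .
\]
Each $\pi_k$ is a Gram matrix of trace one. The identity $\sum_\mu Y_\mu^2=N$ gives $\tr\pi_k^2=1$, so $\pi_k=|\phi_k\rangle\langle\phi_k|$. By (\ref{inter}),
\begin{equation}\label{classical}
\rho=\sum_kr_k\,|\phi_k\rangle\langle\phi_k|\otimes|a_k\rangle\langle a_k| .
\end{equation}

The vectors $\phi_k\otimes a_k$ are eigenvectors of $V\sigma V^\dagger$ with positive eigenvalues. They therefore equal $Vs_k$ for orthonormal eigenvectors $s_k$ of $\sigma$. For the isometry of item 1, write $\phi_k=(1\otimes W_k)\Phi$. Then
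\begin{equation}\label{rot}
\sigma=\sum_kr_k|s_k\rangle\langle s_k|,\qquad U(\psi\otimes s_k)=W_k\psi\otimes a_k\quad\mbox{for all }\psi ,
\end{equation}
and each $W_k$ is unitary because $U$ is. Conversely, (\ref{rot}) gives the separable state (\ref{classical}).

Finally, any wave function of $QP$ with Schmidt rank $n$ is $(K\otimes1)\Phi$ with $K$ invertible. Applying $K$ or $K^{-1}$ to the $\tau_\lambda$ and reweighting $\lambda$ turns one model (\ref{lhs}) into another. This proves the following.

\medskip\noindent
{\bf Result 2.} {\it Let $QP$ start in any pure state of Schmidt rank $n$. The EPR paradox is absent if and only if (\ref{rot}) holds with unitary $W_k$ and orthonormal systems $s_k$ and $a_k$. In that case the device only applies to the particle a rotation chosen at random in advance.}
\medskip

Taking for $V$ the inclusion of the support of $\rho$ gives a statement about states as well. If the support projector $\Pi$ of a state obeys $\tr_S\Pi\le1$, the state is steerable unless it has the form (\ref{classical}).

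\medskip
3. The spectator cannot simply be omitted from these results. The interaction $U={\rm SWAP}$ is informative, yet it leaves $P$ and $A$ in a product state (compare \cite{Piani}). We show that such cases are exceptional. In this item $S=P$ and the device is finite-dimensional.

Any state of rank $r$ can be written as $\rho=\sum_{ij}|i\rangle\langle j|\otimes T_iT_j^\dagger$, where the $T_i$ map $\mathbb{C}^r$ to the space of $A$. Let ${\cal T}$ be their linear span. If (\ref{lhs}) holds, then for all $T,T'\in{\cal T}$
\begin{equation}\label{tangent}
T^\dagger a=0\quad\Longrightarrow\quad TT'^\dagger a=0 .
\end{equation}
This is the boundary criterion of \cite{ZC2}, and we include a proof. By scaling we may take $T=\sum\bar\phi_iT_i$ and $T'=\sum\bar\chi_iT_i$, with $\phi,\chi,a$ unit vectors. Read out the projector onto $a+\epsilon b$, where $b$ is arbitrary and $\epsilon\downarrow0$. The corresponding state $\xi$ satisfies
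\[
\langle\phi|\xi|\phi\rangle=O(\epsilon^2),\qquad
\langle\phi|\xi|\chi\rangle=\epsilon\,b^\dagger TT'^\dagger a+O(\epsilon^2).
\]
In the model write $\xi=\E[p\,\tau_\lambda]$ and $u=\langle\phi|\tau_\lambda|\phi\rangle$. Then $\E[pu]=O(\epsilon^2)$ and $|\langle\phi|\tau_\lambda|\chi\rangle|\le\sqrt u$. By the Cauchy-Schwarz inequality,
\begin{align*}
|\langle\phi|\xi|\chi\rangle|^2&\le\E[pu]\;\E[p\,1_{u>0}]\\
&\le\E[pu]\,\big(\Pr(0<u<\epsilon)+\E[pu]/\epsilon\big)=o(\epsilon^2).
\end{align*}
This proves (\ref{tangent}).

We apply it first to an element $T$ of \emph{maximal rank} in ${\cal T}$, using a perturbation argument familiar from \cite{Flanders}. Let $T^\dagger a=0$ and $y=T'^\dagger a$. By (\ref{tangent}), $y\in\ker T$. Suppose $y\neq0$, and compress $T+\epsilon T'$ to a map from $(\ker T)^\perp\oplus\mathbb{C}y$ to ${\rm ran}\,T\oplus\mathbb{C}a$. Its determinant is $c\,\epsilon\,a^\dagger T'y+O(\epsilon^2)$ with $c\ne0$. Since $a^\dagger T'y=\|y\|^2$, this contradicts the maximality of the rank. So $y=0$. It follows that the range of $T$ contains the ranges of all the $T_i$, and $\rk T=\rk\rho_A$.

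If $r\le\rk\rho_A$, this $T$ is injective. Conversely, any injective $T\in{\cal T}$ has maximal rank. For such a $T$ we can write $T_i=TC_i$ with $r\times r$ matrices $C_i$.

Let $C=\sum c_iC_i$ and $C^\dagger y=\bar\zeta y$. As $T^\dagger$ is onto, $y=T^\dagger a$ for some $a$. Apply (\ref{tangent}) to the pair $T(C-\zeta)$, $T$. It gives $T(C-\zeta)y=0$, that is, $Cy=\zeta y$. Every eigenvector of $C^\dagger$ thus spans a reducing subspace. Splitting these off one at a time shows that $C$ is normal. Comparing the coefficients of $c_i\bar c_j$ in $[C,C^\dagger]=0$, we find
\begin{equation}\label{normal}
T_i=TC_i,\qquad [C_i,C_j^\dagger]=0\quad\mbox{for all }i,j .
\end{equation}
A normal matrix is a polynomial in its adjoint, so the $C_i$ commute and have a common orthonormal eigenbasis $e_k$. Then $\rho=\sum_k|v_k\rangle\langle v_k|$, where the $v_k=\sum_i|i\rangle\otimes TC_ie_k$ are product vectors. Hence $\rho$ is separable.

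Now let $U=U_t=e^{-iHt}$, and let the particle start in the wave function $\psi$, whose normalization is immaterial. Write $\sigma=LL^\dagger$ with $L$ injective, and fix a left inverse $L^+$. The operators $M_i=\langle i|U_t|\psi\rangle$ act on the device and are linear in $\psi$, and $T_i=M_iL$. Put $\Delta=\det M_1$. Where $\Delta\ne0$, the operator $T_1$ is injective. There, by (\ref{normal}), absence of the paradox implies
\begin{equation}\label{eqs}
M_1^{-1}M_iL-LC_i=0,\qquad[C_i,C_j^\dagger]=0,
\end{equation}
where $C_i=L^+M_1^{-1}M_iL$.

Let $R(\psi,t)$ be $|\Delta|^6$ times the sum of the squared Hilbert-Schmidt norms of all the left sides in (\ref{eqs}). It extends to a homogeneous polynomial in $\psi,\bar\psi$ with coefficients analytic in $t$, and it vanishes where $\Delta=0$. So the paradox occurs whenever $R\ne0$. If $R$ is not identically zero, one of its coefficients has only isolated zeros. For all other $t$ we have $R\ne0$ for almost every $\psi$.

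It remains to show that $R\equiv0$ excludes any transfer of information. Fix $t$ with $\|U_t-1\|<1$. Then $\Delta\neq0$ on a ball around $\psi=|1\rangle$, and (\ref{eqs}) holds on this ball. The matrices $C_i(\psi)$ are holomorphic there. Comparing Taylor coefficients in $\psi$ and $\bar\psi$ gives $[C_i(\psi),C_j(\psi')^\dagger]=0$ for any two points of the ball. Hence one eigenbasis $e_k$ serves for all these $\psi$.

Put $s_k=Le_k$, so that $\sigma=\sum_k|s_k\rangle\langle s_k|$. The vector $U_t(\psi\otimes s_k)=v_k$ is a product for all $\psi$ in the ball. Being a product is a polynomial condition, so this holds for all $\psi$. A linear space of product vectors has a common factor on one of the two sides, since a sum of two products with no common factor is entangled.

The common factor cannot be a vector $\phi$ of the particle. Otherwise, for $\psi\perp\phi$, the operator $U_t$ would send $\psi\otimes s_k$ to an orthogonal vector, contrary to $\|U_t-1\|<1$. So it is a vector $a_k$ of the device, which we normalize by $\|a_k\|=\|s_k\|$. Then ${\cal N}(\omega)=\sum_k|a_k\rangle\langle a_k|$ for every state $\omega$. The interaction is thus uninformative for all small $t$, and by analyticity for all $t$. We have proved the following.

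\medskip\noindent
{\bf Result 3.} {\it Let the device be finite-dimensional.

(a) The EPR paradox occurs for every entangled state with $\rk\rho\le\rk\rho_A$.

(b) Let $\sigma$ and the Hamiltonian $H$ be arbitrary, and let $e^{-iHt}$ be informative for at least one $t$. Then, for every $t$ outside a discrete set, the paradox occurs for almost every initial wave function of the particle, with no spectator.}
\medskip

Part (a) replaces (\ref{window}) by $r\le m$ for every $n$. It cannot be extended to $r\le m+1$, since there are entangled two-qubit states of rank three that are not steerable by projective measurements (see \cite{ZC1}).

\medskip
4. We return finally to the measurement of an observable $F$ with discrete nondegenerate values, as in \cite{Kladko}. Assume only that $U$ conserves $F$. In the eigenbasis of $F$ we then have $U=\sum_i|i\rangle\langle i|\otimes U_i$ with unitary $U_i$. The device is again arbitrary, and the initial state $\omega$ of the particle may be mixed. The pointer states $\sigma_i=U_i\sigma U_i^\dagger$ may overlap.

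Choose two levels, say 1 and 2, and let $f=\|\sqrt{\sigma_1}\sqrt{\sigma_2}\|_1$ be the fidelity of their pointer states. We use the known formula \cite{Fid}
\[
f=\inf\sum_z\sqrt{\tr(E_z\sigma_1)\tr(E_z\sigma_2)},
\]
where the infimum is over readouts. In particular $f<1$ exactly when $\sigma_1\ne\sigma_2$.

If two readouts $\{E_z\}$ and $\{E'_w\}$ admit a common model (\ref{lhs}), positivity of $\tau_\lambda$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{two}
\sum_w|(\xi'_w)_{12}|\le\E\sqrt{(\tau_\lambda)_{11}(\tau_\lambda)_{22}}
\le\sum_z\sqrt{(\xi_z)_{11}(\xi_z)_{22}} .
\end{equation}
This inequality was used for a pure device in \cite{PH}. Since $(\xi_z)_{ii}=\omega_{ii}\tr(E_z\sigma_i)$, its right side can be brought arbitrarily close to $f\sqrt{\omega_{11}\omega_{22}}$.

For the left side we use a quantum eraser \cite{SD} that works for every $\sigma$. Divide the unit circle into $q$ equal arcs with midpoints $e^{i\theta_w}$. Let $E'_w$ be the corresponding spectral projectors of the unitary $D=U_1U_2^\dagger$. Then $(\xi'_w)_{12}=\omega_{12}\tr(\sigma_1DE'_w)$, and
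\[
\sum_w|(\xi'_w)_{12}|\ge|\omega_{12}|\sum_w{\rm Re}\big[e^{-i\theta_w}\tr(\sigma_1DE'_w)\big]
\ge|\omega_{12}|\cos\frac{\pi}{q}.
\]
Taking $q$ large, we see that (\ref{two}) can be violated whenever
\begin{equation}\label{thr}
|\omega_{12}|>f\sqrt{\omega_{11}\omega_{22}} .
\end{equation}

This threshold cannot be lowered. Take a two-level particle and pure pointer states $\psi_1,\psi_2$, so that $f=|\langle\psi_2|\psi_1\rangle|$, and suppose that (\ref{thr}) fails. Let $\omega'$ be the Hermitian matrix with the diagonal of $\omega$ and with $\omega'_{12}=\omega_{12}/\langle\psi_2|\psi_1\rangle$. For $f=0$ put $\omega'=\omega$. Then $\omega'\ge0$, and
\[
\sum_{ij}\omega'_{ij}\,|i\rangle\langle j|\otimes|\psi_i\rangle\langle\psi_j|\otimes|\psi_i\rangle\langle\psi_j|
\]
is a state of the particle and two copies of the device. It reduces to $\rho$ when either copy is discarded. As in \cite{TDS}, perform one readout on each copy and let $\lambda$ be the pair of outcomes. This gives a model (\ref{lhs}) for any two readouts.

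\medskip\noindent
{\bf Result 4.} {\it For a measurement that conserves $F$, and for any device in any state, two readouts exhibit the EPR paradox whenever (\ref{thr}) holds. For each $f$ this is the best threshold for two readouts that is valid for all devices. For a pure state of the particle, (\ref{thr}) holds as soon as two occupied levels have different pointer states.}
\medskip

In summary, the EPR paradox in a measurement requires neither a pure device nor perfect correlation. It follows from unitarity and from the fact that the device learns something, and by (\ref{main}) its size is at least the amount learned. Throughout, $B$ is allowed to read the whole of $A$. What is excluded is a pre-existing quantum state of the distant system; no claim is made about the violation of Bell inequalities.

\begin{thebibliography}{99}
\bibitem{WJD} H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev. Lett. {\bf 98}, 140402 (2007).
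\bibitem{Review} R. Uola, A. C. S. Costa, H. C. Nguyen and O. G\"uhne, Rev. Mod. Phys. {\bf 92}, 015001 (2020).
\bibitem{Kladko} K. Kladko, {\it Einstein-Podolsky-Rosen paradox and measurement of quantum system}, arXiv preprint (February 1999).
\bibitem{PH} K. Patekar and H. F. Hofmann, {\it The role of system-meter entanglement in controlling the resolution and decoherence of quantum measurements}, arXiv:1905.09978.
\bibitem{Piani} M. Piani, {\it Channel steering}, arXiv:1411.0397.
\bibitem{Durt} T. Durt, {\it Characterisation of an entanglement-free evolution}, arXiv:quant-ph/0109112.
\bibitem{Vedral} V. Vedral, {\it Classical correlations and entanglement in quantum measurements}, arXiv:quant-ph/0207116.
\bibitem{RC} K. Roszak and {\L}. Cywi\'nski, arXiv:1506.05729; K. Roszak, arXiv:1808.08112.
\bibitem{BLS} K. Beyer, K. Luoma and W. T. Strunz, {\it Collision model approach to steering of an open driven qubit}, arXiv:1712.01074.
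\bibitem{ZC1} Y.-X. Zhang and J.-L. Chen, {\it Every rank-2 bipartite entangled state is projectively steerable}, arXiv:2606.08189.
\bibitem{Reid} M. D. Reid, Phys. Rev. A {\bf 40}, 913 (1989).
\bibitem{Ji} S.-W. Ji, J. Lee, J. Park and H. Nha, arXiv:1509.02550.
\bibitem{Personick} S. D. Personick, IEEE Trans. Inf. Theory {\bf 17}, 240 (1971).
\bibitem{ZC2} Y.-X. Zhang and J.-L. Chen, {\it Boundary geometry turns entanglement into steering}, arXiv:2605.21245.
\bibitem{Flanders} H. Flanders, J. London Math. Soc. {\bf 37}, 10 (1962).
\bibitem{Fid} C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. {\bf 3}, 345 (1995); for infinite dimension, P. M. Alberti, Lett. Math. Phys. {\bf 7}, 25 (1983).
\bibitem{SD} M. O. Scully and K. Dr\"uhl, Phys. Rev. A {\bf 25}, 2208 (1982).
\bibitem{TDS} B. M. Terhal, A. C. Doherty and D. Schwab, Phys. Rev. Lett. {\bf 90}, 157903 (2003).
\end{thebibliography}

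\end{document}
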